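\documentclass[12pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UD}{\underline{\Delta}}
\newcommand{\gl}{\mathfrak{gl}(1\vert 1)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\allowdisplaybreaks

\begin{document}

\title[Viro's polynomial as a Reidemeister torsion]{Viro's $\gl$-Alexander polynomial of a graph in a $3$-manifold as a Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

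\begin{abstract}
Let $G$ be a framed oriented trivalent graph in a closed oriented $3$-manifold $M$. We prove that its $\gl$-Alexander polynomial, defined by Viro for $M=S^3$ and by Bao and Ito in general, is a normalized Reidemeister torsion of the exterior of $G$, taken relative to the pairs of pants at the vertices with an odd number of incoming edges. Sources and sinks are allowed, the coloring is multi-variable with arbitrary integer weights, and the equality has no ambiguity of sign or monomial. For graphs with vertices, an interpretation of this kind was known in $S^3$ in the absence of sources and sinks. As corollaries we obtain the integrality of the Bao--Ito invariant of a graph with vertices, and we show that its values for different orientations of a connected graph are, up to units, the maximal minors of one matrix.
\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{Milnor} recognized the Alexander polynomial of a link as a Reidemeister torsion, and Turaev \cite{Turaev86} refined the torsion so that it gives the Conway function exactly. The Conway function is also a quantum invariant associated with $\gl$. From this side Viro \cite{Viro} extended it to an invariant $\UD(G,c)$ of framed oriented trivalent graphs $G\subset S^3$. His coloring $c$ assigns a multiplicity and a weight to each edge, and a cyclic order to each source and sink. Bao and Ito \cite{BI} extended the invariant by surgery to graphs in a closed oriented $3$-manifold $M$. We write $\UD(M,G,c)$ for their extension. They left open whether it agrees with a known invariant.

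Bao \cite[Theorem 3.2]{Bao} identified $\UD(G,c)$, up to an explicit factor, with the Alexander polynomial of \cite{BW1}, which comes from a covering space of the exterior. That theorem concerns graphs in $S^3$ without sources or sinks, in one variable, with positive multiplicities and all weights equal to one. The strongest result for graphs that we know of is the multi-variable version of Bao and Wu \cite{BW2}. It again requires $M=S^3$ and excludes sources and sinks. In both papers the normalization is defined on a diagram. For closed manifolds without a graph, Bao \cite{Bao24} related the Bao--Ito invariant to Reidemeister torsion. The analogous result for quantum $\mathfrak{sl}(2)$ is in \cite{BCGP}, and the expectation goes back to \cite{RS}.

The purpose of this paper is to remove these restrictions. Let $X$ be the exterior of $G$. The multiplicities are the values on the meridians of a homomorphism $\omega$ defined on $H_1(X)$. Call a vertex \emph{odd} if an odd number of edges point into it, and let $R\subset\partial X$ be the union of the pairs of pants around the odd vertices. In Section 3.1 we normalize the torsion of $(X,R)$, twisted by $\omega^4$, without using a diagram or a surgery presentation. We call the result $\tau(M,G,c)$.

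\begin{maintheorem}
Let $G$ be a framed oriented trivalent graph, possibly with sources and sinks, in a closed connected oriented $3$-manifold $M$. For every coloring $c$, the normalized torsion exists and
$$\UD(M,G,c)=\tau(M,G,c).$$
\end{maintheorem}

Each part of Viro's data thus has a topological role. The multiplicities give the local system, and the orientations select $R$. The weights and the framing fix the monomial factor of the torsion, while the orientations and cyclic orders fix its sign. There is no correction factor at the vertices. The one in \cite{Bao,BW2} comes from using a different subsurface of $\partial X$, as we explain in Remark \ref{old}. In Section 4 we also derive an integrality statement and describe the dependence on the orientations, which Viro singles out as the most subtle part of a coloring.

The proof has three steps. We turn the state sum into a determinant, prove a duality for that determinant, and compare both with the Wirtinger complex before performing surgery. Several ingredients are borrowed. The exterior algebra form of the $R$-matrix goes back to Kauffman and Saleur \cite{KS}; see also \cite{BCF}. The bilinear form in Section 2.3 is the invariant form of the Gassner representation, in a triangular shape like that of \cite{BN}. Normalizing a torsion by a real determinant and by symmetry is Turaev's method \cite{Turaev86}, and the surgery step follows the pattern of \cite{TuraevS}. For a theta-curve the pair $(X,R)$ was studied by Litherland \cite{Lith}, and related pairs for graphs without sources or sinks appear in \cite{HO,BW1}. What we add is the treatment of sources and sinks, and an intrinsic normalization for graphs which can be carried through surgery.

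\section{A determinant formula for Viro's $\gl$-Alexander polynomial}

\subsection{The $\gl$-Alexander polynomial}

Fix a field $\F$ of characteristic zero and a subgroup $\U\subset\F^\times$ with no element of order two. The last condition is also imposed in \cite{BI}. Put
$$\{t\}=t^2-t^{-2}\qquad(t\in\U).$$
This is nonzero unless $t=1$. We write $\doteq$ for equality up to a factor in $\pm\U$.

Throughout, $M$ is a closed connected oriented $3$-manifold and $G\subset M$ is an oriented trivalent graph, with exterior $X$. Circle components are allowed, and $G$ may be empty. A \emph{framing} is a compact surface in $M$, not necessarily orientable, having $G$ as a spine. A vertex with $0$, $1$, $2$ or $3$ incoming edges is called a \emph{source}, \emph{split}, \emph{merge} or \emph{sink} respectively. Splits and sinks are \emph{odd}, and sources and merges are \emph{even}. The positive meridian of an edge $e$ is denoted by $m_e$.

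\begin{defn}
A \emph{coloring} $c$ of $G$ consists of
\begin{enumerate}
\item a nontrivial homomorphism $\omega:H_1(X)\to\U$ such that every \emph{multiplicity} $t_e=\omega(m_e)$ is different from $1$;
\item integers $J_e$, the \emph{weights}, with $\partial\sum_e J_e\,e=\sum_{v\text{ even}}v-\sum_{v\text{ odd}}v$;
\item a cyclic order of the three edges at each source and each sink.
\end{enumerate}
\end{defn}

These are Viro's admissibility conditions. For $M=S^3$ one may take $\U=H_1(X)$, and all other multiplicities are specializations of this choice. The setting of \cite{Bao} is $t_e=q^{j_e}$ with $j_e>0$ and $J_e=1$.

By (2) there are as many odd vertices as even ones, so $\#\text{splits}-\#\text{merges}=\#\text{sources}-\#\text{sinks}$. Counting heads and tails of edges shows that the left side is also $-3$ times the right side. Hence there are as many sources as sinks. We fix a bijection between them.

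Suppose first that $M=S^3$. Call a diagram \emph{braided} if it is the closure, on the right, of a tangle $T$ with the following properties. It has $n\ge1$ endpoints at the bottom and at the top, and all its edges point upward. It is a stack of \emph{pieces}, each made of vertical strands and one crossing, half twist or vertex. A source lies at the right end of its piece, a sink lies at the left end, and both have the counterclockwise cyclic order.

Every colored graph has a braided diagram (compare \cite{KT}). Indeed, place the vertices upright around an axis, with the required side facing the viewer, and apply Alexander's braiding procedure to the edges. Then pull the sources to the right and the sinks to the left, and record the framing by half twists.

The following notation is used at every crossing and vertex. We let $a,b$ be the multiplicities of the first two strands from the left which enter it (crossing, merge, sink) or leave it (split, source). We let $\rho$ be the product of the multiplicities of the strands passing to its left, and we put
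$$\alpha=a^4,\qquad\beta=b^4 .$$
The third edge of a source or sink has multiplicity $(ab)^{-1}$.

Viro's functor assigns to each strand a space with basis $e_0,e_1$. Write $e_{01}=e_0\otimes e_1$, and so on. The weights enter only through scalars. A crossing of sign $\pm$ between strands colored $(a,I)$ and $(b,J)$ contributes $(a^Jb^I)^{\mp1}$, and a half twist of sign $\pm$ on a strand colored $(t,J)$ contributes $t^{\mp J}$. We denote the product of all these scalars by $w^{-1}$. Apart from them, the morphisms are as follows (\cite[Tables 3 and 4]{Viro}; see also \cite{Bao,BI}):
\begin{equation}\label{weights}
\begin{aligned}
\text{positive crossing:}\quad& e_{00}\mapsto ab\,e_{00},\quad e_{10}\mapsto ab^{-1}e_{01},\quad e_{11}\mapsto-(ab)^{-1}e_{11},\\
& e_{01}\mapsto a^{-1}b\,e_{10}+(ab)^{-1}(\alpha-1)e_{01};\\
\text{merge:}\quad& e_{00}\mapsto e_0,\quad e_{10}\mapsto e_1,\quad e_{01}\mapsto a^2e_1;\\
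\text{split:}\quad& e_0\mapsto\{ab\}e_{00},\quad e_1\mapsto b^{-2}\{a\}e_{10}+\{b\}e_{01};\\
\text{source:}\quad& 1\mapsto e_{011}-a^2e_{101}+a^2b^2e_{110};\\
\text{sink:}\quad& e_{011}\mapsto a^2\{a\},\quad e_{101}\mapsto-a^2b^2\{b\},\quad e_{110}\mapsto-\{ab\}.
\end{aligned}
\end{equation}
Basis vectors which are not listed go to zero, and a negative crossing is the inverse of a positive one. Let $\Phi$ be the composition of these maps along $T$, and let $t_1,\dots,t_n$ be the multiplicities at the bottom. Cutting the first strand and closing the others gives
\begin{equation}\label{statesum}
\UD(G,c)=\frac{w^{-1}}{\{t_1\}}\sum_{\substack{i\in\{0,1\}^n\\ i_1=0}}\Phi_{i,i}\prod_{k=2}^n(-1)^{i_k}t_k^2 .
\end{equation}

\begin{rem}
Representation theory determines the morphism at a vertex only up to a scalar. At sources and sinks, the scaling in \eqref{weights} is the one whose entries are Laurent polynomials in the multiplicities, which is invariant under rotation of the vertex, and which satisfies Viro's junction relation \cite[Lemma 2.3]{BI}. These conditions leave only a sign common to sources and sinks, and that sign cancels in \eqref{statesum}. Our proofs use nothing about $\UD$ except \eqref{weights} and \eqref{statesum}.
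\end{rem}

Now let $M$ be obtained by surgery on an oriented framed link $L=L_1\cup\dots\cup L_r\subset S^3\setminus G$. Let $s_i$ be the value of $\omega$ on the meridian of $L_i$. We require $s_i\ne1$ for all $i$. This can be arranged, because sliding a strand of multiplicity $t$ over $L_i$ multiplies $s_i$ by $t^{\pm1}$. Give $L_i$ multiplicity $s_i$ and weight $0$, and set
\begin{equation}\label{surgery}
\UD(M,G,c)=(-1)^{\sigma_+}\,\frac{\UD(G\cup L,c)}{\{s_1\}\cdots\{s_r\}},
\end{equation}
where $\sigma_+$ is the number of positive eigenvalues of the linking matrix.

The weights on $L$ are immaterial \cite[Lemma 3.2]{BI}, and expanding the Kirby colors shows that the invariant of \cite[Theorem 1.1]{BI} is the average of \eqref{surgery} over the $2^r$ orientations of $L$. We will prove Theorem \ref{main} for each orientation. So the $2^r$ terms are equal, and \eqref{surgery} is the Bao--Ito invariant.

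\subsection{The transfer matrix}

For the rest of this section we fix a braided diagram. At a horizontal level with multiplicities $t_1,\dots,t_m$, put $\rho_k=t_1\cdots t_{k-1}$. The product $\pi=t_1\cdots t_m$ is the same at every level. We attach to the level the space $\F^m$, with basis $\varepsilon_k$ and coordinates $x_k$. We attach to each piece the linear map and the scalar $\kappa$ in Table \ref{local}, where
$$\eta(x)=\alpha(\beta-1)x_1-(\alpha-1)x_2 .$$
In the table the coordinates are numbered locally. The coordinates of the other strands are unchanged, and a half twist acts as the identity.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|l|c|}\hline
piece & linear map & $\kappa$\\ \hline
positive crossing & $(x_1,x_2)\mapsto(\alpha^{-1}x_2,\ x_1+(1-\alpha^{-1})x_2)$ & $ab$\\
negative crossing & $(x_1,x_2)\mapsto((1-\beta)x_1+x_2,\ \beta x_1)$ & $(ab)^{-1}$\\
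merge & $(x_1,x_2)\mapsto x_1+x_2$ & $1$\\
split & $x\mapsto\frac{x}{\alpha\beta-1}\,(\alpha-1,\ \alpha(\beta-1))$ & $\{ab\}$\\
source & $(x_2,x_3)\mapsto(-x_2-x_3,\ x_2,\ x_3)$ & $\rho^4a^4b^2$\\
sink & $(x_1,x_2,x_3)\mapsto(x_1+x_2+x_3,\ \eta(x))$ & $(\rho^4a^4b^2)^{-1}$\\ \hline
\end{tabular}
\vspace{3mm}
\caption{The local maps.}\label{local}
\end{table}

The domain of the map at a source and the target of the map at a sink are auxiliary planes $\F^2$, which do not correspond to strands. If there are $d$ sources, composing the local maps gives
$$A:\F^n\oplus(\F^2)^{d}\longrightarrow\F^n\oplus(\F^2)^{d}.$$
Here the plane of each source is identified with the plane of the corresponding sink. Let $Q$ be the projection onto $\F^n$, and define
$$\Theta=\frac{\det(Q-A)^{\circ}}{t_1^4-1},$$
where $\circ$ means that the first row and the first column are deleted.

\begin{prop}\label{det}
We have $\UD(G,c)=w^{-1}\pi^2\,\Theta\prod\kappa$, where the product is over all crossings and vertices.
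\end{prop}

\begin{proof}
Identify the tensor product at a level with $\bigwedge\F^m$ by
$$e_{i_1\cdots i_m}\longmapsto\bigwedge_{k:\ i_k=1}\rho_k^2\,\varepsilon_k ,$$
with the factors in increasing order. Substitution in \eqref{weights} shows that a crossing, merge or split acts as $\kappa\bigwedge f$, where $f$ is its local map. The vector at a source becomes
$$\rho^4a^4b^2(\varepsilon_2\wedge\varepsilon_3-\varepsilon_1\wedge\varepsilon_3+\varepsilon_1\wedge\varepsilon_2)=\kappa\,(\varepsilon_2-\varepsilon_1)\wedge(\varepsilon_3-\varepsilon_1).$$
This is $\kappa$ times the image of the area element of the auxiliary plane. The map at a sink takes $\varepsilon_2\wedge\varepsilon_3$, $\varepsilon_1\wedge\varepsilon_3$ and $\varepsilon_1\wedge\varepsilon_2$ to $\kappa$ times $\alpha-1$, $-\alpha(\beta-1)$ and $1-\alpha\beta$. These are the $2\times2$ minors of its local map.

Area elements have even degree, so they can be moved past other factors without signs. It follows that $\Phi_{i,i}$ is $\prod\kappa$ times the principal minor of $A$ on the indices $k$ with $i_k=1$ together with all $2d$ auxiliary indices. Expanding $\det(Q-A)^\circ$ in principal minors of $-A$ therefore gives
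$$\sum_{i:\ i_1=0}(-1)^{i_2+\dots+i_n}\Phi_{i,i}=\det(Q-A)^\circ\prod\kappa .$$
Finally $t_2^2\cdots t_n^2/\{t_1\}=\pi^2/(t_1^4-1)$.
\end{proof}

At each level let $u$ be the vector with $u_k=\rho_k^4(t_k^4-1)$. Let $\mathbf u$ be the vector in the domain of $A$ which consists of $u$ at the bottom and of the local pair $(u_2,u_3)$ at each source. Let $\mathbf 1$ consist of $(1,\dots,1)\in\F^n$ and of $(1,0)$ at each sink.

The local maps carry $u$ to $u$, and give zero in the plane of a sink. Hence $(Q-A)\mathbf u=0$. They also preserve the sum of the coordinates, if we count the first output of each sink. Hence $\mathbf 1^{\top}(Q-A)=0$. So the adjugate of $Q-A$ is a multiple of $\mathbf u\mathbf 1^\top$, and its $(1,1)$-entry shows that
\begin{equation}\label{adj}
\adj(Q-A)=\Theta\,\mathbf u\mathbf 1^{\top}.
\end{equation}

\subsection{Duality}

We can also read $T$ from top to bottom. At a crossing we then use the inverse of the local map. At the vertices we exchange the formulas for merge and split, and those for source and sink. This gives a matrix $A'$ and a scalar $\Theta'$, which satisfy \eqref{adj} for the same reasons. A bar will mean that every multiplicity is replaced by its inverse. Put
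$$\delta_v=\begin{cases}\{ab\}&\text{at a merge or split,}\\ \{a\}\{b\}\{ab\}&\text{at a source or sink.}\end{cases}$$

\begin{prop}\label{dual}
We have
$$\overline{\Theta'}=\pm\,\pi^4\,\Theta\prod_{v:\text{ source}}\delta_v\prod_{v:\text{ sink}}\delta_v^{-1}.$$
\end{prop}

\begin{proof}
Put $\mu(t)=t^4/(t^4-1)$. At each level consider the nondegenerate bilinear form
$$\langle y,x\rangle=\sum_k\mu(t_k)\,y_kx_k+\sum_{k<l}y_kx_l .$$
Since $u_k=\rho_{k+1}^4-\rho_k^4$, telescoping gives
\begin{equation}\label{null}
\langle y,u\rangle=\pi^4\sum_k y_k,\qquad\langle\bar u,x\rangle=-\sum_k x_k .
\end{equation}
Let $x$ evolve upward by the local maps of $A$, and let $y$ evolve downward by those of $\overline{A'}$, both with arbitrary inputs. We follow $\langle y,x\rangle$ through the pieces.

\emph{Crossings, merges and splits.} The local sums of the $x_k$ and of the $y_k$ are preserved, so only the local terms of the form need checking. At a positive crossing, denote the upper coordinates by primes. Then $y_1'=\alpha y_2$ and $y_2'=y_1+(1-\alpha)y_2$, so
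$$\mu(b)y_1'x_1'+\bigl(y_1'+\mu(a)y_2'\bigr)x_2'=\mu(b)y_2x_2+\mu(a)y_1x_2'=\mu(b)y_2x_2+\mu(a)y_1x_1+y_1x_2 .$$
A negative crossing is the inverse of a positive one. At a split, with lower coordinate $x$, we have
$$\mu(a)x_1+x_2=\mu(b)x_2=\mu(ab)x .$$
At a merge, with upper coordinate $y$, we have $(y_1,y_2)=\frac{y}{\alpha\beta-1}(\beta(\alpha-1),\beta-1)$, so
$$\mu(a)y_1=y_1+\mu(b)y_2=\mu(ab)y .$$
In all these cases $\langle y,x\rangle$ is the same above and below the piece.

\emph{Sinks.} The three strands are leftmost and $y_1+y_2+y_3=0$. So the value below the sink exceeds the value above it by the form on these three strands alone. By \eqref{null} this local form vanishes when $x=u$, and $u$ spans the kernel of the local map. Hence the local form descends to a pairing $\Omega_v$ between the auxiliary input of $\overline{A'}$ and the auxiliary output of $A$.

On $y=\varepsilon_1-\varepsilon_3,\ \varepsilon_2-\varepsilon_3$ and $x=\varepsilon_1,\ \varepsilon_2$ the form has determinant $\mu(a)\mu(b)$. The local map has determinant $1-\alpha\beta$ on $\varepsilon_1,\varepsilon_2$. Therefore
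$$\det\Omega_v=\pm\frac{\alpha\beta}{(\alpha-1)(\beta-1)(\alpha\beta-1)}=\pm\delta_v^{-1}.$$

\emph{Sources.} The three strands are rightmost and $x_1+x_2+x_3=0$. Using the second identity in \eqref{null}, we see in the same way that the value above exceeds the value below by a pairing $\Omega_v$ between the auxiliary output of $\overline{A'}$ and the auxiliary input of $A$. On $y=\varepsilon_2,\ \varepsilon_3$ and $x=\varepsilon_2-\varepsilon_1,\ \varepsilon_3-\varepsilon_1$ the form has determinant $\mu(b)\mu((ab)^{-1})$. The local map of $\overline{A'}$ has determinant $\alpha^{-1}-1$ on $\varepsilon_2,\varepsilon_3$. Again $\det\Omega_v=\pm\delta_v^{-1}$.

Let $\Omega$ be the matrix of the form on $\F^n$. Put $\Omega_+=\Omega\oplus\bigoplus_{\text{sinks}}\Omega_v$ and $\Omega_-=\Omega\oplus\bigoplus_{\text{sources}}\Omega_v$. Summing the changes over all pieces gives $\Omega_+A=\overline{A'}{}^{\top}\Omega_-$. Since $\Omega_+Q=Q\Omega_-$, we get
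$$\Omega_+(Q-A)=(Q-\overline{A'})^{\top}\Omega_- .$$
Taking adjugates yields
$$\det\Omega_+\cdot\Omega_-\adj(Q-A)=\det\Omega_-\cdot\adj(Q-\overline{A'})^{\top}\,\Omega_+ .$$
By \eqref{adj} and \eqref{null}, the $(1,1)$-entries of the two sides are $\pi^4\Theta\det\Omega_+$ and $-\overline{\Theta'}\det\Omega_-$. The proposition follows.
\end{proof}

\section{The relation between $\tau(M,G,c)$ and $\UD(M,G,c)$}

\subsection{The normalized torsion}

We first fix conventions. Let $C$ be a finite based chain complex over a field. A \emph{matching} is a bijection between its basis elements of even degree and those of odd degree. Given a matching, a linear map $C_{\rm even}\to C_{\rm odd}$ has a determinant. If $C$ is acyclic, with chain contraction $s$, put $\tau(C)=\det(\partial+s)$. Otherwise put $\tau(C)=0$. We use two standard rules \cite[Sections 1 and 2]{TuraevB}; the matchings take care of the signs.
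\begin{enumerate}
\item[(T1)] Let $0\to C'\to C\to C''\to0$ be exact, with compatible bases and matchings. If $C'$ or $C''$ is acyclic, then $\tau(C)=\tau(C')\tau(C'')$.
\item[(T2)] Suppose that matched elements have adjacent degrees. Let $\partial_i^\circ$ be the square block of $\partial$ formed by the matched pairs of degrees $i$ and $i-1$. If $\det\partial_i^\circ\ne0$ for all odd $i$, then $\tau(C)=\prod_i(\det\partial_i^\circ)^{(-1)^i}$.
\end{enumerate}

Suppose next that $C$ is a real based complex with a matching and an isomorphism $\theta:H_{\rm even}(C)\to H_{\rm odd}(C)$. Split $C=H_*(C)\oplus C'$ with $C'$ acyclic, and let $\sgn(C)$ be the sign of $\det(\theta\oplus(\partial+s))$. The splittings and contractions form a connected set, so this sign is well defined. It obeys the analogue of (T1).

\smallskip
\noindent\emph{Hexagons.} Let $P_v\subset\partial X$ be the pair of pants around a vertex $v$, chosen so that different $P_v$ are disjoint. Pushing $v$ off the framing surface to its two sides gives points $v^+,v^-\in P_v$. Join $v^+$ to $v^-$ by three arcs $f_1,f_2,f_3$, one through each gap between the edges. They form a spine of $P_v$. Attach a hexagon $h_v$ along
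\begin{equation}\label{hex}
f_1^{-1}f_3f_2^{-1}f_1f_3^{-1}f_2=[\,f_1^{-1}f_2,\ f_2^{-1}f_3\,].
\end{equation}
As an unoriented cyclic path, this does not depend on the labels. It is the commutator of two meridians, and the spine together with $h_v$ is a torus $T_v$. Put
$$Y=X\cup\bigcup_{v\text{ odd}}h_v,\qquad Y'=X\cup\bigcup_{v\text{ even}}h_v,\qquad R=\bigcup_{v\text{ odd}}P_v .$$
Since $-2\chi(X)$ is the number of vertices, $\chi(Y)=\chi(Y')=0$.

Take the covering with deck group $\U$ defined by $\omega$. Choose a cell structure on $X$, orient and lift its cells and all the hexagons, and choose matchings for $Y$ and $Y'$. Let $\tau^\omega$ denote the torsion with coefficients in $\F$, where $t\in\U$ acts as $t^4$. Let $\tau^{\bar\omega}$ denote the torsion where $t$ acts as $t^{-4}$. A torus with a nontrivial rank one local system is acyclic and has torsion $\doteq1$. Hence (T1) and excision give
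\begin{equation}\label{pair}
\tau^\omega(Y)\doteq\tau^\omega(X,R).
\end{equation}

\smallskip
\noindent\emph{The sign.} Add bivalent vertices to $G$, at least one on each circle. Then $M$ is obtained from $X$ by adding a meridian disk $D_e$ with $\partial D_e=m_e$ for each edge, and a ball $B_z$ for each vertex. Orient the balls as $M$. For each odd vertex take a further generator $B_v'$ of degree three, and put
$$\widehat C=C_*(M;\R)\oplus\bigoplus_{v\text{ odd}}(\R B_v'\oplus\R h_v),\qquad\partial B_v'=-h_v .$$
(The words odd and even always refer to trivalent vertices.) The basis of $\widehat C$ consists of the cells of $Y$ and the elements $D_e,B_z,B_v'$. We extend the matching of $Y$, and orient the odd hexagons, by the following rules.
\begin{enumerate}
\item At a bivalent vertex or a merge $z$, match $B_z$ with the disk of the outgoing edge.
\item At a split $v$ with outgoing edges $e,e'$, match $(B_v,B_v')$ with $(D_e,D_{e'})$. Orient $h_v$ so that $m_e\cdot m_{e'}=1$ in $T_v$.
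\item Let $z$ be a source with cyclic order $(e,e',e'')$, and let $v$ be the corresponding sink. Match $(B_v',B_v,B_z)$ with $(D_e,D_{e'},D_{e''})$. Orient $h_v$ so that the meridians of two consecutive edges in the cyclic order at $v$ have intersection number $1$ in $T_v$.
\end{enumerate}
The homology of $\widehat C$ is $H_*(M;\R)$. Choose $\theta$ to map $H_0\to H_3$ and $H_2\to H_1$, with $\theta(\xi)\cdot\xi>0$ for every nonzero homogeneous $\xi$. By Poincar\'e duality such maps form a nonempty convex set. Define
$$\check\tau=-\sgn(\widehat C)\,\tau^\omega(Y).$$

\smallskip
\noindent\emph{The monomial.} For each trivalent vertex choose two opposite corners of the lifted hexagon. They are lifts $\tilde v^+,\tilde v^-$ of $v^+,v^-$. Pushing an edge $e$ of the original graph off the framing surface to its two sides gives two oriented arcs with endpoints among the $v^\pm$. Lift each arc so that it starts at a chosen corner. It ends at the translate of a chosen corner by an element of $\U$. Let $\lambda_e$ be the product of the two elements obtained. If $e$ is a circle, let $\lambda_e$ be the value of $\omega$ on its two-sided push-off. Put $\Lambda=\prod_e\lambda_e^{J_e}$ and
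$$\mathcal E=\frac{\prod_{e\text{ with two odd ends}}\{t_e\}}{\prod_{e\text{ with two even ends}}\{t_e\}},\qquad
\mathcal N=\Lambda^{-2}\,\mathcal E\,\tau^\omega(Y)\,\tau^{\bar\omega}(Y').$$

\begin{lemma}\label{welldef}
The set $\U\check\tau$, and the element $\mathcal N$ up to sign, depend only on the colored framed graph $(M,G,c)$. They may be computed with a spine of $X$ in place of $X$.
\end{lemma}

\begin{proof}
Changing the matching of $Y$, or the orientation of a cell of $X$, multiplies both factors of $\check\tau$ by the same sign. So does exchanging $e$ and $e'$ in rule (2). A cyclic relabeling in rule (3), or a new bijection between sources and sinks, changes the matching by an even permutation. The orientation in rule (3) is well defined because the three meridians sum to zero. A new bivalent vertex adds a matched pair with incidence number $+1$.

Changing the lift of a cell of $X$ multiplies $\tau^\omega(Y)$ and $\tau^{\bar\omega}(Y')$ by inverse elements of $\U$. By (T1), a subdivision or an elementary collapse of $X$ multiplies $\tau^\omega(Y)$, $\sgn(\widehat C)$ and $\tau^{\bar\omega}(Y')$ by $\epsilon t^4$, $\epsilon$ and $\pm t^{-4}$ respectively, for some $\epsilon=\pm1$ and $t\in\U$. A homotopy of the attaching maps of the added cells gives a unitriangular change of basis. This is the usual invariance argument for sign-refined torsion \cite{Turaev86}.

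It remains to consider the corners and the lifts of the hexagons. Translate $\tilde v^+$ by $t_+$ and $\tilde v^-$ by $t_-$. By the condition on the weights,
\begin{equation}\label{shift}
\Lambda\text{ is multiplied by }t_+t_-\text{ if $v$ is odd, and by }(t_+t_-)^{-1}\text{ if $v$ is even.}
\end{equation}
Opposite sides of the hexagon cover the same arc in opposite directions. So passing to the next pair of opposite corners has $t_+t_-=1$. Translating an odd hexagon by $t$ multiplies both $\tau^\omega(Y)$ and $\Lambda^2$ by $t^4$. Translating an even hexagon by $t$ multiplies both $\tau^{\bar\omega}(Y')$ and $\Lambda^2$ by $t^{-4}$. Thus $\mathcal N$ is unchanged.
\end{proof}

\begin{defn}
The \emph{normalized torsion} $\tau(M,G,c)$ is the element of $\U\check\tau$ whose square is $\pm\mathcal N$.
\end{defn}

There is at most one such element, since $t^2=\pm1$ forces $t=1$ in $\U$. For a link with zero weights we have $Y=Y'=X$ and $\mathcal N=\tau^\omega(X)\tau^{\bar\omega}(X)$, so this is the usual symmetric normalization.

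\begin{theo}\label{main}
Let $G$ be a framed oriented trivalent graph, possibly with sources and sinks, in a closed connected oriented $3$-manifold $M$. For every coloring $c$, the normalized torsion exists and
$$\UD(M,G,c)=\tau(M,G,c).$$
\end{theo}

The theorem amounts to the two assertions
\begin{equation}\label{goal}
\UD(M,G,c)\in\U\check\tau\qquad\text{and}\qquad\UD(M,G,c)^2=\pm\mathcal N .
\end{equation}
We prove them first for $S^3$.

\subsection{The proof when $M=S^3$}

Fix a braided diagram, and mark a point on each of the $n$ closing strands. Take as bivalent vertices the marked points and the two points of $G$ at each crossing. Call the edges of the subdivided graph \emph{segments}.

We use the Wirtinger spine of $X$, which is dual to the cone over $G$ from a point in front of the diagram. It has one $0$-cell $p$, behind the diagram, and one $3$-cell $O$, around the apex of the cone. Each segment gives a $1$-cell $g$, the positive meridian which passes in front of it from left to right. Each marked point, trivalent vertex and crossing gives a $2$-cell with relator
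$$(\text{product of the outgoing }g)\,(\text{product of the incoming }g)^{-1},$$
where the products are taken from left to right. Each crossing gives a second $2$-cell with relator $g'g^{-1}$, where $g$ and $g'$ are the incoming and outgoing segments of the under-strand. (It is the under-strand because $p$ is behind the diagram.)

At each crossing we subtract the second $2$-cell from the first, which is a change of basis of determinant one. We then have one basis element $r_z$ for each vertex $z$ of the subdivided graph. With $O$ oriented as $S^3$, the differential of $\widehat C$ satisfies
\begin{equation}\label{real}
\partial D_g=g,\qquad\partial B_z=-r_z+\sum_{g\text{ out of }z}D_g-\sum_{g\text{ into }z}D_g,\qquad\partial O=\sum_zr_z .
\end{equation}

Let $B$ range over the elements $B_z$ and $B_v'$, and let $r(B)$ be $r_z$ or $h_v$ accordingly. Rules (1)--(3) match $B$ with a disk $D_{g(B)}$. We apply them with $(e,e')=(\text{left},\text{right})$ at a split, and $(e,e',e'')=(\text{right},\text{middle},\text{left})$ at a source. Let $B_0$ be the ball at the first marked point, and put $r_0=r(B_0)$ and $g_0=g(B_0)$. In $Y$ we match $r(B)$ with $g(B)$ for $B\ne B_0$. We match $r_0$ with $O$, and $p$ with $g_0$.

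\begin{lemma}\label{sign}
With this matching $\sgn(\widehat C)=-1$, so $\check\tau=\tau^\omega(Y)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of segments. First match $p$ with $O$, each $D_g$ with $g$, and each $r(B)$ with $B$. We may take $\theta(p)=O+\sum B_z$. By \eqref{real} and (T2), the sign for this matching is $(-1)^\ell$. Our matching differs from it by one transposition for each $B\neq B_0$ and by a $3$-cycle for $B_0$. So its sign is $(-1)^\ell(-1)^{\ell-1}$.
\end{proof}

Next we choose lifts. Let $\tilde g$ be the lift of $g$ starting at a fixed lift $\tilde p$. Let $\rho_g$ be the product of the multiplicities to the left of $g$. We use the basis $x_g=\rho_g^4\tilde g$, for which $\partial x_g=\rho_g^4(t_g^4-1)\tilde p$. By Fox calculus, suitable lifts of the $2$-cells have the following boundaries, in the local notation of Table \ref{local}.
\begin{itemize}
\item A $2$-cell of the first kind has boundary $\sum_{\rm out}x_g-\sum_{\rm in}x_g$.
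\item The second $2$-cell at a crossing has boundary $x_1'-\alpha^{-1}x_2$ in the positive case and $x_2'-\beta x_1$ in the negative case. Primes denote outgoing segments.
\item The hexagon $h_v$ is attached along $[g_1,g_2]$, where $g_1,g_2$ are the segments of multiplicities $a,b$. At odd vertices this is the orientation required by rules (2) and (3). We take the lift starting at the translate of $\tilde p$ by $\rho a$. Its boundary is
$$(\rho a)^4\bigl((1-\beta)\tilde g_1+(\alpha-1)\tilde g_2\bigr)=-\eta(x).$$
\end{itemize}
The cell $r_0$ occurs once in the boundary of $O$, and we lift $O$ so that its coefficient is $1$.

\begin{lemma}\label{torsions}
With these lifts,
$$\tau^\omega(Y)=\Theta\prod_{\rm splits}(\alpha\beta-1),\qquad
\tau^{\omega}(Y')=\pm\,\Theta'\prod_{\rm merges}(\alpha\beta-1)\prod_{\substack{\rm positive\\ \rm crossings}}\alpha^{-1}\prod_{\substack{\rm negative\\ \rm crossings}}\beta .$$
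\end{lemma}

\begin{proof}
By (T2), $\tau^\omega(Y)=\det\partial_2^\circ/(t_1^4-1)$, where $\partial_2^\circ$ omits the row $r_0$ and the column $g_0$. Consider the rows at the crossings, merges, splits and sources. They are matched with the segments leaving the crossings, merges and splits, and with the left segment at each source. The principal block they define is block triangular with respect to height. Its diagonal blocks have determinant $1$, except at a split, where we get
$$\det\begin{pmatrix}1&1\\-\alpha(\beta-1)&\alpha-1\end{pmatrix}=\alpha\beta-1 .$$

Regard these rows as linear equations. They say exactly that $x$ evolves upward by Table \ref{local}. The free variables are the bottom segments and the middle and right segments at each source. The remaining rows are $x_k^{\rm bottom}-x_k^{\rm top}$ at the marked points, and $-(x_1+x_2+x_3)$ and $-\eta(x)$ at each sink. By rule (3) the last two are matched with the middle and right segments of the corresponding source, in this order. Hence the Schur complement is $(Q-A)^\circ$, which proves the first formula.

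For $Y'$ signs do not matter. We omit the column of the first top segment instead of $g_0$, and eliminate from top to bottom. The hexagons now lie at the merges and sources, so the equations are those defining $A'$. The diagonal blocks, formed with the incoming segments, have determinant $\pm\alpha^{-1}$ at a positive crossing, $\pm\beta$ at a negative crossing, $\pm(\alpha\beta-1)$ at a merge, and $\pm1$ at a split or sink. The Schur complement is $(Q-A')^\circ$ up to the signs of its rows.
\end{proof}

\begin{lemma}\label{lambda}
Put $\nu_v=\rho a^2b$. With the same lifts,
$$\Lambda=w\prod_{v\text{ odd}}\nu_v\prod_{v\text{ even}}\nu_v^{-1}.$$
\end{lemma}

\begin{proof}
Let $v^-$ lie behind the diagram and $v^+$ in front. Join each point just behind $G$ straight to $p$. Join each point just in front of $G$ straight to the apex, and from there to $p$ around the left of the diagram. These paths determine reference lifts of all such points.

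With respect to the reference lifts, the push-offs of the edges contribute only at crossings and half twists. At a crossing of sign $\pm$, the rear push-off of the over-strand picks up the meridian of the under-strand to the power $\pm1$. The front push-off of the under-strand picks up the meridian of the over-strand to the same power. At a half twist of sign $\pm$, the two push-offs together pick up the meridian of the edge to the power $\pm1$. So the reference lifts would give the value $w$ for $\Lambda$.

The arcs $f_1,f_2,f_3$ at $v$, numbered from left to right, have holonomies $\rho$, $\rho a$ and $\rho ab$ relative to the reference lifts. Our lifted hexagon starts at the translate by $\rho a$ of the reference lift of $v^-$. By \eqref{hex} the opposite corner is reached along $f_1^{-1}f_3f_2^{-1}$, so it is the translate by $ab$ of the reference lift of $v^+$. Since $\rho a\cdot ab=\nu_v$, the lemma follows from \eqref{shift}.
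\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $M=S^3$]
We have $\alpha\beta-1=(ab)^2\{ab\}$. Proposition \ref{det} and Lemma \ref{torsions} therefore give
\begin{equation}\label{first}
\UD(G,c)=w^{-1}\pi^2\,\tau^\omega(Y)\prod\kappa_0 ,
\end{equation}
with $\kappa_0\in\U$ as in Table \ref{mono}. Together with Lemma \ref{sign}, this is the first assertion of \eqref{goal}.

Up to sign, $\delta_v$ is the product of $\{t_e\}$ over the incoming edges if $v$ is odd, and over the outgoing edges if $v$ is even. Hence $\mathcal E=\pm\prod_{\rm odd}\delta_v/\prod_{\rm even}\delta_v$. Apply Lemma \ref{torsions} with $\bar\omega$, and then Proposition \ref{dual}. We obtain
\begin{equation}\label{duality}
\mathcal E\,\tau^{\bar\omega}(Y')=\pm\,\pi^4\,\tau^\omega(Y)\prod_{\substack{\rm merges\\ \rm and\ splits}}(ab)^{-2}\prod_{\substack{\rm positive\\ \rm crossings}}a^4\prod_{\substack{\rm negative\\ \rm crossings}}b^{-4}.
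\end{equation}
With Lemma \ref{lambda} this gives
\begin{equation}\label{second}
\mathcal N=\pm\,w^{-2}\pi^4\,\tau^\omega(Y)^2\prod\kappa_1 ,
\end{equation}
with $\kappa_1$ as in Table \ref{mono}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}\hline
piece & $\kappa_0$ & $\kappa_1$ & $\kappa_0^2/\kappa_1$\\ \hline
positive crossing & $ab$ & $a^4$ & $a^{-2}b^2$\\
negative crossing & $(ab)^{-1}$ & $b^{-4}$ & $a^{-2}b^2$\\
merge & $1$ & $\nu_v^2(ab)^{-2}$ & $(\rho a)^{-2}$\\
split & $(ab)^{-2}$ & $\nu_v^{-2}(ab)^{-2}$ & $(\rho a)^2$\\
source & $\rho^4a^4b^2$ & $\nu_v^2$ & $\rho^2(\rho a)^2(\rho ab)^2$\\
sink & $(\rho^4a^4b^2)^{-1}$ & $\nu_v^{-2}$ & $\rho^{-2}(\rho a)^{-2}(\rho ab)^{-2}$\\ \hline
\end{tabular}
\vspace{3mm}
\caption{The monomials in \eqref{first} and \eqref{second}.}\label{mono}
\end{table}

In every row, the last entry is the value of $\prod_k\rho_k^2$ above the piece divided by its value below the piece. The top and the bottom of $T$ carry the same multiplicities, so $\prod\kappa_0^2=\prod\kappa_1$. Comparing \eqref{first} and \eqref{second} gives $\UD(G,c)^2=\pm\mathcal N$.
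\end{proof}

\subsection{The proof for a general $M$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be as in \eqref{surgery}, with $r\ge1$. A subscript $0$ will refer to the colored graph $G\cup L\subset S^3$, with one bivalent vertex on each $L_i$. Let $m_i$ and $l_i$ be the meridian and the framing longitude of $L_i$. Orient the torus $\Sigma_i$ around $L_i$ as the boundary of the solid torus. Give it the cell structure with one $2$-cell, attached along $[m_i,l_i]$.

The complexes $Y$ and $Y'$ are obtained from $Y_0$ and $Y_0'$ by adding $2$-cells $d_i$ and $3$-cells $b_i$, with $\partial d_i=l_i$ and $\partial b_i=\Sigma_i$. Since $\omega(l_i)=1$, in the twisted complex we have $\partial\tilde\Sigma_i=(s_i^4-1)\tilde l_i$. Hence $\partial\tilde b_i=\tilde\Sigma_i+(1-s_i^4)\tilde d_i$ for suitable lifts. Match $d_i$ with $b_i$. By (T1),
\begin{equation}\label{fill}
\tau^\omega(Y)=\frac{\tau^\omega(Y_0)}{\prod_i(1-s_i^4)},\qquad\tau^{\bar\omega}(Y')=\frac{\tau^{\bar\omega}(Y_0')}{\prod_i(1-s_i^{-4})}.
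\end{equation}
The weights on $L$ are zero, so $\Lambda=\Lambda_0$, and clearly $\mathcal E=\mathcal E_0$. Thus $\mathcal N=\pm\mathcal N_0\prod_i\{s_i\}^{-2}$. The second assertion of \eqref{goal} now follows from the case of $S^3$.

For the first assertion we compare the signs. The complexes $\widehat C$ and $\widehat C_0$ have a common subcomplex $K$, whose homology is that of $S^3\setminus L$. Each is obtained from $K$ by adding $r$ matched pairs of cells of degrees two and three. In both, the $3$-cells have boundaries $\Sigma_i$. The $2$-cells have boundaries $l_i$ in $\widehat C$ and $m_i$ in $\widehat C_0$.

Split $K=H_*(K)\oplus K'$ with $K'$ acyclic, pass to an adapted basis containing the classes $m_i$, and divide by $K'$. This multiplies $\sgn(\widehat C)$ and $\sgn(\widehat C_0)$ by the same sign. Each quotient is a direct sum of two complexes. One is spanned by $H_0(K)$, $H_2(K)$ and the new $3$-cells. It is the same in both cases, and so is its map $\theta$. The other is $\R^r\to H_1(K)$, in degrees two and one. Its matrix is the identity for $\widehat C_0$ and the linking matrix $\mathsf L$ for $\widehat C$.

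A vector $\xi\in\ker\mathsf L$ represents the class of $\sum\xi_id_i-Z$ in $H_2(M;\R)$, where $Z$ is a $2$-chain in the exterior of $L$ with $\partial Z=\sum\xi_il_i$. Since $m_j\cdot Z=\xi_j$, this class meets $m_j$ with intersection number $-\xi_j$. So we may take $\theta(\xi)=-\sum\xi_jm_j$. Diagonalizing $\mathsf L$, we get a factor $-1$ for each negative or zero eigenvalue. Therefore
$$\sgn(\widehat C)=(-1)^{r-\sigma_+}\sgn(\widehat C_0).$$
As $1-s_i^4=-s_i^2\{s_i\}$, formula \eqref{fill} gives
$$\U\check\tau=\U\cdot(-1)^{\sigma_+}\frac{\check\tau_0}{\{s_1\}\cdots\{s_r\}}.$$
By \eqref{surgery} and the case of $S^3$, this set contains $\UD(M,G,c)$.
\end{proof}

\section{Consequences when $G$ has a vertex}

In this section $G$ has at least one trivalent vertex, so $R\neq\emptyset$.

\subsection{Covering spaces and groups}

The first corollary shows that the denominators in \eqref{statesum} and \eqref{surgery} always cancel.

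\begin{cor}\label{integral}
Let $\widetilde X$ be the maximal abelian covering of $X$, and let $\widetilde R$ be the preimage of $R$. The $\mathbb Z[H_1(X)]$-module $H_1(\widetilde X,\widetilde R)$ has a square presentation matrix $\mathsf P$ with
$$\UD(M,G,c)\doteq\omega^4(\det\mathsf P).$$
In particular $\UD(M,G,c)$ lies in the subring of $\F$ generated by $\U$.
\end{cor}

\begin{proof}
The manifold $X$ is connected, and $R$ is a nonempty proper subsurface of $\partial X$. So $X$ is built from a collar of $R$ with $1$-handles and $2$-handles only. Their numbers agree because $\chi(X,R)=0$. Take $\mathsf P$ to be the boundary matrix, and apply \eqref{pair} and Theorem \ref{main}.
\end{proof}

\begin{rem}\label{old}
Let $G\subset S^3$ have no sources or sinks. The polynomial in \cite{Bao} is defined from a subsurface $\partial_{\rm in}X$, which consists of the pairs of pants at the \emph{even} vertices and an annulus around the incoming edge of each odd vertex. By (T1), each annulus multiplies the relative torsion by $\delta_v$, up to $\pm\U$. Hence \eqref{first} and \eqref{duality} give
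$$\tau^{\bar\omega}(X,\partial_{\rm in}X)\doteq\tau^{\bar\omega}(Y')\prod_{v\text{ odd}}\delta_v\doteq\UD(G,c)\prod_{v\text{ even}}\delta_v .$$
This accounts for the substitution $t=q^{-4}$ and for the product over the even vertices in \cite[Theorem 3.2]{Bao}.
\end{rem}

\begin{cor}
Let $M=S^3$, $\U=H_1(X)$ and $\omega=\mathrm{id}$. Let $\Gamma$ be the quotient of $\pi_1(X)$ in which the image of $\pi_1(P_v)$ is made abelian for every odd vertex $v$. Then, up to $\pm\U$, the invariant $\UD(G,c)$ is the multi-variable Alexander polynomial of the group $\Gamma$, with each variable replaced by its fourth power.
\end{cor}

\begin{proof}
We have $\Gamma=\pi_1(Y)$. Omitting the redundant relator $r_0$ in Section 3.2 gives a presentation of $\Gamma$ of deficiency one. Let $\tau_1$ be the torsion of $Y$ before the substitution $t\mapsto t^4$. By (T2), deleting the column $g$ from the Alexander matrix leaves a determinant $\doteq(t_g-1)\tau_1$. The $t_g$ generate a free abelian group of rank at least two, so the elements $t_g-1$ have no common factor. Hence the greatest common divisor of these determinants is $\tau_1$.
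\end{proof}

\subsection{Dependence on the orientations}

Fix $M$, an unoriented connected framed graph $G$ with $2k$ vertices, and $\omega$. Every set $S$ of $k$ vertices is the set of odd vertices of some orientation. Indeed, the number of odd vertices always has the parity of the number $3k$ of edges, and reversing the edges of a path changes the types of its two endpoints only. Weights exist for such an orientation because $G$ is connected.

\begin{cor}
Up to $\pm\U$, the invariant $\UD(M,G,c)$ depends on the orientations, weights and cyclic orders only through $S$. Denote it by $\UD_S$. There is a $k\times2k$ matrix over $\F$, with columns indexed by the vertices, whose minor on the columns $S$ is $\doteq\UD_S$ for every $S$. Thus, after multiplication by suitable elements of $\pm\U$, the $\UD_S$ satisfy the Pl\"ucker relations.
\end{cor}

\begin{proof}
The complex $Y$ depends only on $S$, which gives the first statement. Take a spine of $X$ with one $0$-cell, $m+k+1$ cells of dimension one and $m$ cells of dimension two. Choose a $1$-cell $g$ with $\omega(g)\neq1$. By (T2),
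$$\UD_S\doteq\frac{\det Z_S}{\omega(g)^4-1},$$
where the square matrix $Z_S$ has $m$ fixed rows in $\F^{m+k}$ and one row $z_v$ for each $v\in S$. The row $z_v$ depends only on $v$. If the fixed rows are dependent, take the zero matrix. Otherwise the quotient of $\F^{m+k}$ by their span has dimension $k$. Take as columns the images of the $z_v$, written in a suitably scaled basis of this quotient.
\end{proof}

The determinant in this proof is a form of Lescop's Alexander function \cite{Lescop}. The last example shows that some nonzero minors cannot be reached without sources and sinks.

\begin{ex}
Take two copies of the complete graph $K_4$ with one edge removed, and join them by two edges to form a trivalent graph $G$. Let $S$ be the vertex set of one copy. Its four vertices span five edges, so one of them has at least two incoming edges. Hence every orientation with odd set $S$ has a sink.

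The boundary of a handlebody with spine $G$ is the double of a surface $\Sigma$ of genus two with two boundary circles. Glue $X=\Sigma\times[0,1]$ to the handlebody along this double to obtain $M$. Every meridian is nonzero in the free abelian group $H_1(X)=H_1(\Sigma)$, so we may take $\omega=\mathrm{id}$. The surface $\Sigma$ is obtained from $R$ by adding five annuli, one for each edge spanned by $S$. Therefore
$$\UD_S\doteq\tau^\omega(\Sigma,R)\doteq\prod_{e\text{ spanned by }S}\{t_e\}\ne0 .$$
\end{ex}

\end{document}
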